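\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bgg}{\bar{\mathbf g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Row and column completion of polynomial matrices over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
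Amparan, Baraga\~na, Marcaida and Roca characterized, over algebraically closed fields, the infinite and singular structures that can be reached by adding rows to a polynomial matrix without increasing its degree. We solve this problem over every field and for every degree of the completion. We do the same in the other three cases where their solution needs an algebraically closed field. The field enters through one inequality, which can be tested in polynomial time from the degrees of the irreducible factors and has a closed form over the real numbers. We then prove that the problem becomes NP-complete when rows and columns are added at the same time, over every field and for every fixed positive degree. In particular, the general matrix pencil completion problem is NP-hard.
\end{abstract}

{\bf AMS:} 15A22, 15A54, 15A83, 68Q17

\section{Introduction}

The behavior of a linear system of differential or difference equations is governed by the eigenstructure of a polynomial matrix. This consists of a finite, an infinite and a singular structure. Adding equations or unknowns to the system adds rows or columns to the matrix, and completion problems ask which eigenstructures can arise in this way.

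For the finite structure alone, with no bound on the degree, the answer is the interlacing theorem of S\'a and Thompson \cite{Sa79,Th79}. The row completion problem for matrix pencils was solved by Dodig \cite{Do08,Do13} (see also \cite{DoSt19}). Amparan, Baraga\~na, Marcaida and Roca extended the solution to polynomial matrices in \cite{I}, and in \cite{I,II} they treated every choice of the types of invariants to be prescribed. Four of the characterizations in \cite{II} require an algebraically closed field and fail over $\RR$. One of them is the main result, \cite[Theorem 3.1]{II}, where the infinite and singular structures are prescribed. Moreover, in both papers the completion must have the degree of the given matrix. This restriction was removed in \cite{III} for the cases of \cite{I}, and those of \cite{II} were left there for future work.

Much less is known when both rows and columns are added. For pencils this is the general matrix pencil completion problem, posed as a challenge in \cite{LMZZ}. Han \cite{Han} recast it as a problem on subfactors of Kronecker modules. Explicit solutions are known, for instance, when one of the pencils has only column minimal indices \cite{Do13,DoSt10,SzSz}, when the numbers of added rows and columns are minimal \cite{DoSt19}, and when one row and one column are added \cite{DoSt20}. To our knowledge, neither an explicit general solution nor a hardness result has been obtained.

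In Section \ref{secrow} we remove from \cite[Theorem 3.1]{II} the hypotheses on the field and on the degree (Theorem \ref{thminf}). More generally, the partial multiplicities may be prescribed at any set of places that omits a place of degree one (Theorem \ref{thmlocal} and Corollary \ref{corrow}). This covers the four cases mentioned above. In Section \ref{secboth} we show that, unless ${\rm P}={\rm NP}$, no polynomial time criterion extends Theorem \ref{thminf} to completions by rows and columns, even for complex pencils (Theorem \ref{thmNP}). Both parts rest on the row completion theorem of \cite{I,III,Do13}.

\section{Preliminaries}\label{secprel}

Throughout, $\FF$ is an arbitrary field and $a_+=\max\{a,0\}$. A {\em partition} $\bg$ is a finite nonincreasing sequence of nonnegative integers. Its sum is $|\bg|$, and $\bg\cup\bgg$ is the partition formed by the parts of $\bg$ and $\bgg$.

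Let $P(s)\in\FF[s]^{m\times n}$ have rank $r\geq1$ and invariant factors $\alpha_1\mid\dots\mid\alpha_r$. Let the partitions $\bc=(c_1,\dots,c_{n-r})$ and $\bu=(u_1,\dots,u_{m-r})$ be its column and row minimal indices. We fix an integer $d\geq\deg(P(s))$ and always take the structure at infinity with respect to $d$. Thus the {\em partial multiplicities of $\infty$}, $e_1\leq\dots\leq e_r$, are those of $0$ in $t^dP(1/t)$, and $\deg(P(s))=d$ exactly when $e_1=0$. The {\em homogeneous invariant factors} are $\phi_i=t^{e_i+\deg\alpha_i}\alpha_i(s/t)$. For $i<1$ we set $\alpha_i=\phi_i=1$ and $e_i=0$. The {\em eigenstructure} $(\phi,\bc,\bu)$ satisfies the index sum formula \cite[Theorem 6.5]{DDM}
\begin{equation}\label{IST}
\sum_{i=1}^r\deg\phi_i+|\bc|+|\bu|=rd.
\end{equation}
Conversely, any data with $e_1=0$ that satisfy (\ref{IST}) are the eigenstructure of a matrix of degree $d$ \cite[Theorem 3.1]{I}.

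A {\em place} is an irreducible homogeneous polynomial $\pi\in\FF[s,t]$, taken up to a scalar. The place $t$ corresponds to $\infty$. The chain $\phi$ is equivalent to its {\em Weyr characteristic}
$$\lambda(\pi,k)=\#\{i\leq r:\ \pi^k\mid\phi_i\},\qquad k\geq1.$$
This can be any finitely supported function with values in $\{0,\dots,r\}$ that is nonincreasing in $k$.

\begin{problem}\label{probrow}
Decide whether there is $W(s)\in\FF[s]^{z\times n}$ of degree at most $d$ such that $\begin{bmatrix}P(s)\\W(s)\end{bmatrix}$ has rank $r+x$ and some prescribed invariants. Here $0\leq x\leq\min\{z,n-r\}$.
\end{problem}

We call such a matrix a {\em row completion}. Its homogeneous invariant factors are denoted by $\gamma_1\mid\dots\mid\gamma_{r+x}$, its Weyr characteristic by $\mu$, and its column and row minimal indices by $\bd=(d_1,\dots,d_{n-r-x})$ and $\bv=(v_1,\dots,v_{m+z-r-x})$. The numbers of positive parts of $\bu$ and $\bv$ are $\eta$ and $\bar\eta$.

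\begin{definition}
Let $\bg$ and $\bgg$ be partitions of lengths $q+y$ and $q$, with $y\geq0$. Put $\bar g_i=+\infty$ for $i<1$ and $\bar g_i=-\infty$ for $i>q$. The pair $(\bg,\bgg)$ is {\em admissible} if $\bar g_i\geq g_{i+y}$ for $1\leq i\leq q$. Let $h_0=0$ and $h_j=\min\{i:\bar g_{i-j+1}<g_i\}$ for $1\leq j\leq y$, and define
$$\sigma_j(\bg,\bgg)=\sum_{i=h_j+1}^{q+y}g_i-\sum_{i=h_j-j+1}^{q}\bar g_i,\qquad 0\leq j\leq y.$$
\end{definition}

We have $j\leq h_j\leq q+j$ and $\sigma_0=|\bg|-|\bgg|$. For an admissible pair, $\sigma_y\leq0$. In this notation the generalized majorization $\bg\prec'(\bgg,\ba)$ of Dodig and Sto\v si\'c \cite{DoStEJC}, where $\ba=(a_1,\dots,a_y)$, means that the pair is admissible, $\sum_ia_i=\sigma_0$, and $\sum_{i>j}a_i\leq\sigma_j$ for $1\leq j\leq y$.

The next theorem is \cite[Theorem 4.2]{I} when $d=\deg(P(s))$. In general it is \cite[Theorem 3.8]{III}, where it is written in terms of the orders at infinity $e_i-d$.

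\begin{theorem}\label{thmknown}{\rm (Prescription of the eigenstructure)}
A row completion with eigenstructure $(\gamma,\bd,\bv)$ exists if and only if
\begin{gather}
\gamma_i\mid\phi_i\mid\gamma_{i+z},\quad1\leq i\leq r\qquad(\gamma_i=0\text{ for }i>r+x),\label{inter}\\
\bar\eta\geq\eta,\qquad\bc\prec'(\bd,\ba),\qquad\bv\prec'(\bu,\bb),\label{maj}\\
\sum_{i=1}^{r+x}\deg\lcm(\phi_{i-x},\gamma_i)\leq\Theta,\quad\text{with equality if }x=0,\label{degsum}
\end{gather}
where $\Theta=|\bv|-|\bu|+\sum_{i=1}^{r+x}\deg\gamma_i$ and
\begin{align*}
a_1+\dots+a_j&=\Theta-\sum_{i=1}^{r+x-j}\deg\lcm(\phi_{i-x+j},\gamma_i)-jd,&&1\leq j\leq x,\\
b_1+\dots+b_j&=\Theta-\sum_{i=1}^{r+x}\deg\lcm(\phi_{i-x-j},\gamma_i),&&1\leq j\leq z-x.
\end{align*}
\end{theorem}

We translate these conditions into Weyr characteristics, as was done for rank one perturbations in \cite{BaRo}. For a set $\Sigma$ of places and $j\geq0$, the {\em gain} and the {\em loss} from $\lambda$ to $\mu$ are
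\begin{align*}
G_\Sigma(j)&=\sum_{\pi\in\Sigma}\sum_{k\geq1}\deg\pi\,\big(\mu(\pi,k)-\lambda(\pi,k)-j\big)_+,\\
L_\Sigma(j)&=\sum_{\pi\in\Sigma}\sum_{k\geq1}\deg\pi\,\big(\lambda(\pi,k)-\mu(\pi,k)-j\big)_+.
\end{align*}
We omit $\Sigma$ when it contains all places. In view of (\ref{IST}), the index sum formula for $(\gamma,\bd,\bv)$ is equivalent to
\begin{equation}\label{IS}
G(0)-L(0)=\sigma_0(\bc,\bd)+xd-\sigma_0(\bv,\bu).
\end{equation}

\begin{lemma}\label{lemweyr}
A row completion with eigenstructure $(\gamma,\bd,\bv)$ exists if and only if (\ref{IS}) holds and
\begin{gather}
\bar\eta\geq\eta,\qquad(\bc,\bd)\text{ and }(\bv,\bu)\text{ are admissible},\label{C0}\\
G(j)\leq\sigma_j(\bc,\bd)+(x-j)d,\qquad0\leq j\leq x,\label{CG}\\
L(j)\leq\sigma_j(\bv,\bu),\qquad0\leq j\leq z-x.\label{CL}
\end{gather}
Under (\ref{IS}), the cases $j=0$ of (\ref{CG}) and (\ref{CL}) are equivalent.
\end{lemma}
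{\bf Proof.}
Condition (\ref{IS}) is necessary, so we assume it. The last assertion is then clear. We have $\pi^k\mid\phi_i$ exactly when $i>r-\lambda(\pi,k)$, and $\pi^k\mid\gamma_i$ exactly when $i>r+x-\mu(\pi,k)$. Hence (\ref{inter}) says that $x-z\leq\mu-\lambda\leq x$, that is, $G(x)=L(z-x)=0$. This also follows from (\ref{C0})--(\ref{CL}), because $\sigma_y\leq0$. So we may assume both this and (\ref{C0}).

In the two sums below, the numbers of least common multiples divisible by $\pi^k$ are $\max\{\lambda,\mu-j\}$ and $\max\{\lambda-j,\mu\}$, evaluated at $(\pi,k)$. Therefore
\begin{equation}\label{lcms}
\begin{aligned}
\sum_{i=1}^{r+x-j}\deg\lcm(\phi_{i-x+j},\gamma_i)&=\sum_{i=1}^r\deg\phi_i+G(j),&&0\leq j\leq x,\\
\sum_{i=1}^{r+x}\deg\lcm(\phi_{i-x-j},\gamma_i)&=\sum_{i=1}^{r+x}\deg\gamma_i+L(j),&&0\leq j\leq z-x.
\end{aligned}
\end{equation}
Thus the inequality in (\ref{degsum}) is the case $j=0$ of (\ref{CL}), and for $j\geq1$
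$$\sum_{i\leq j}a_i=\sigma_0(\bc,\bd)+(x-j)d-G(j),\qquad\sum_{i\leq j}b_i=\sigma_0(\bv,\bu)-L(j).$$
If $x>0$, the first majorization in (\ref{maj}) is therefore (\ref{CG}) for $j\geq1$. If $x=0$, both it and (\ref{CG}) say that $\sigma_0(\bc,\bd)=0$, and then (\ref{IS}) gives equality in (\ref{degsum}). Likewise, the second majorization is (\ref{CL}) for $j\geq1$ if $z>x$, and is (\ref{CL}) for $j=0$ if $z=x$.
\hfill$\Box$

\medskip
The numbers $\sigma_j$ can also be obtained by counting. Let $n_{\bg}(k)$ be the number of parts of $\bg$ that are at most $k$. To a pair $(\bg,\bgg)$ we attach the functions
$$N(k)=n_{\bg}(k)-n_{\bgg}(k),\qquad S(k)=\sum_{g_i\leq k}g_i-\sum_{\bar g_i\leq k}\bar g_i=\sum_{i=0}^k\big(N(k)-N(i)\big).$$

\begin{lemma}\label{lemcount}
The pair $(\bg,\bgg)$ is admissible if and only if $N\geq0$. In that case:
\begin{enumerate}
\item For $0\leq\ell\leq y$ we have $\sigma_{y-\ell}=\sum_{i=0}^{K}(\ell-N(i))$. Here $K\geq-1$ is the largest integer with $N(K)\leq\ell$ if $\ell<y$, and is any large enough integer if $\ell=y$.
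\item If $k\geq0$ and $\ell=\min_{k'\geq k}N(k')$, then $\sigma_{y-\ell}\leq S(k)$.
\end{enumerate}
\end{lemma}
{\bf Proof.}
Since $y-N(k)=\#\{i:g_i>k\}-\#\{i:\bar g_i>k\}$, for $j\geq1$ we have $N(k)\leq y-j$ if and only if $g_i>k\geq\bar g_{i-j+1}$ for some $i$. Taking $j=y+1$ gives the first assertion.

Item 1 is clear for $\ell=y$. Otherwise let $j=y-\ell$ and $h=h_j$. The same equivalence gives $K+1=g_h$. By the minimality of $h$, we have $\bar g_i\geq g_h$ for $i\leq h-j$ and $\bar g_i<g_h$ for $i>h-j$. Hence
$$\sigma_j+j(K+1)=\sum_i\min\{g_i,K+1\}-\sum_i\min\{\bar g_i,K+1\}=\sum_{i=0}^K(y-N(i)),$$
which is item 1. In item 2 we have $K\geq k$, the terms with $i>k$ are not positive, and $\ell\leq N(k)$.
\hfill$\Box$

\section{Row (column) completion over arbitrary fields}\label{secrow}

In this section we study Problem \ref{probrow}, with the notation of Section \ref{secprel}. Transposing gives the results for column completions. The field will enter only through the following number.

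\begin{definition}\label{defmax}
Let $\alpha_1\mid\dots\mid\alpha_r$ be a chain of polynomials, with $\alpha_i=1$ for $i<1$, and let $B=(B_0,\dots,B_y)$ be a list of integers. Put $R_y=\{0\}\cap[0,B_y]$ and, for $j=y-1,\dots,0$,
$$R_j=\{\rho+\deg\tau:\ \rho\in R_{j+1},\ \tau\mid\alpha_{r-j}\}\cap[0,B_j],$$
the divisors being taken over $\FF$. We write $A_{\max}(\alpha,B)=\max R_0$, with $\max\emptyset=-\infty$.
\end{definition}

\subsection{Prescription of infinite and singular structures}

\begin{theorem}\label{thminf}{\rm (Prescription of infinite and singular structures)}
Let $\FF$ be any field and let $d\geq\deg(P(s))$. Let $0\leq f_1\leq\dots\leq f_{r+x}$ be integers, let $\bd$ and $\bv$ be partitions of lengths $n-r-x$ and $m+z-r-x$, and put
\begin{align*}
A&=\sum_{i=1}^{r+x}f_i-\sum_{i=1}^re_i+|\bd|-|\bc|+|\bv|-|\bu|-xd,\\
B_j&=\sigma_j(\bv,\bu)-\sum_{i=1}^{r+x}(e_{i-x-j}-f_i)_+,\qquad0\leq j\leq z-x.
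\end{align*}
There is a row completion with $f_1,\dots,f_{r+x}$ as partial multiplicities of $\infty$, and with $\bd$ and $\bv$ as column and row minimal indices, if and only if (\ref{C0}) holds and
\begin{gather}
\sum_{i=1}^{r+x-j}(f_i-e_{i-x+j})_+\leq\sigma_j(\bc,\bd)+(x-j)d,\qquad0\leq j\leq x,\label{infG}\\
A\leq A_{\max}(\alpha,B).\label{infA}
\end{gather}
\end{theorem}

\begin{remark}
Prescribing $f_1=0$ makes the degree of the completion exactly $d$. The sets $R_j$ lie in $[0,rd]$. Hence the conditions can be tested in polynomial time once the degrees and multiplicities of the irreducible factors of the $\alpha_i$ are known.
\end{remark}

By (\ref{lcms}), applied to the powers of $t$, Theorem \ref{thminf} is the case $\Sigma=\{t\}$ of the next result.

\begin{theorem}\label{thmlocal}{\rm (Prescription of local and singular structures)}
Let $\Sigma$ be a set of places that omits some place $\pi_0$ of degree one. Let $\psi_i$ be obtained from $\phi_i$ by removing all its factors in $\Sigma$. Prescribe $\bd$, $\bv$ and the restriction to $\Sigma$ of the Weyr characteristic $\mu$, and put
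\begin{align*}
A&=G_\Sigma(0)-L_\Sigma(0)+|\bd|-|\bc|+|\bv|-|\bu|-xd,\\
B_j&=\sigma_j(\bv,\bu)-L_\Sigma(j),\qquad0\leq j\leq z-x.
\end{align*}
A row completion with these invariants exists if and only if (\ref{C0}) holds and
\begin{gather}
G_\Sigma(j)\leq\sigma_j(\bc,\bd)+(x-j)d,\qquad0\leq j\leq x,\label{locG}\\
A\leq A_{\max}(\psi,B).\label{locA}
\end{gather}
\end{theorem}
{\bf Proof.}
Let $y=z-x$, and let $G'$ and $L'$ be the gain and the loss at the places outside $\Sigma$. Conditions (\ref{IS}) and (\ref{CL}) read
\begin{equation}\label{outside}
L'(0)-G'(0)=A,\qquad L'(j)\leq B_j,\quad0\leq j\leq y.
\end{equation}

Assume that the completion exists. Lemma \ref{lemweyr} gives (\ref{C0}), (\ref{locG}) and (\ref{outside}). For $j\geq1$, the polynomial $\psi_{r-j+1}$ is the product of the $\pi$ over all pairs $(\pi,k)$ with $\pi\notin\Sigma$ and $\lambda(\pi,k)\geq j$. The pairs with $\lambda(\pi,k)-\mu(\pi,k)\geq j$ give a divisor of it of degree $L'(j-1)-L'(j)$. Since $0\leq L'(y)\leq B_y\leq0$, descending induction shows that $L'(j)\in R_j$ for all $j$. Thus $A\leq L'(0)\leq\max R_0$.

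Conversely, assume (\ref{C0}), (\ref{locG}) and (\ref{locA}). There are divisors $\tau_i\mid\psi_{r-i+1}$, with $\tau_i=1$ for $i>y$, such that
$$\sum_{i>j}\deg\tau_i\leq B_j\quad(0\leq j\leq y),\qquad E:=\sum_i\deg\tau_i-A\geq0.$$
The quotients $\psi_{r-i+1}/\tau_i$ need not form a chain, so we reorder their exponents at each place. For $\pi\notin\Sigma$, let $\varepsilon_i$ and $\varepsilon_i'$ be the exponents of $\pi$ in $\psi_{r-i+1}$ and $\psi_{r-i+1}/\tau_i$. Define $\mu(\pi,k)=\#\{i:\varepsilon_i'\geq k\}$. Then $\lambda(\pi,k)-\mu(\pi,k)=\#\{i:\varepsilon'_i<k\leq\varepsilon_i\}$, and so
$$\big(\lambda(\pi,k)-\mu(\pi,k)-j\big)_+\leq\#\{i>j:\ \varepsilon'_i<k\leq\varepsilon_i\}.$$
Multiplying by $\deg\pi$ and adding, we get $L'(j)\leq\sum_{i>j}\deg\tau_i$, with equality for $j=0$. Also $G'(0)=0$.

Now replace the first $E$ zero terms of the sequence $\mu(\pi_0,\cdot)$ by ones. This lowers $L'(0)-G'(0)$ by $E$ and increases no $L'(j)$, so (\ref{outside}) holds. Outside $\Sigma$ we have $\mu-\lambda\leq1$, hence $G'(j)=0$ for $j\geq1$. Therefore (\ref{locG}) gives (\ref{CG}) for $j\geq1$. The case $j=0$ follows from (\ref{IS}) and (\ref{CL}). By Lemma \ref{lemweyr}, the completion exists.
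\hfill$\Box$

\medskip
Over the real numbers the recursion can be solved.

\begin{corollary}\label{correal}{\rm (Real and algebraically closed fields)}
In Theorem \ref{thminf}, assume that the irreducible factors of $\alpha_r$ have degree at most two. Put $B_j'=B_j$ if $\alpha_{r-j}$ has a factor of degree one, and $B'_j=2\lfloor B_j/2\rfloor$ otherwise. Then (\ref{infA}) can be replaced by
\begin{equation}\label{real}
B_j'\geq\Big(A-\sum_{i=r-j+1}^r\deg\alpha_i\Big)_+,\qquad0\leq j\leq z-x.
\end{equation}
If $\alpha_r$ splits over $\FF$, we may take $B'_j=B_j$ for all $j$. The same holds in Theorem \ref{thmlocal}, with $\psi$ instead of $\alpha$.
\end{corollary}
{\bf Proof.}
Let $y=z-x$. Both conditions fail if some $B_j$ is negative, so assume that none is. Then $B_y=0$ by (\ref{C0}). Put $\rho_y=0$ and $\rho_j=\min\{\rho_{j+1}+\deg\alpha_{r-j},B_j'\}$.

If $\alpha_{r-j}$ has no factor of degree one, neither has $\alpha_{r-i}$ for $i>j$, and the degrees of its divisors are the even integers in $[0,\deg\alpha_{r-j}]$. Otherwise they are all the integers in this interval, which then contains $1$. By descending induction, $R_j$ consists of the even integers in $[0,\rho_j]$ in the first case, of all the integers in $[0,\rho_j]$ in the second, and $\rho_j\in R_j$. So
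$$A_{\max}(\alpha,B)=\rho_0=\min_{0\leq j\leq y}\Big(B_j'+\sum_{i=r-j+1}^r\deg\alpha_i\Big).$$
If $\alpha_r$ splits and $B_j'\neq B_j$, then $\alpha_{r-j}=1$. The $j$-th inequality of (\ref{real}), with either $B_j$ or $B'_j$, then follows from the last one.
\hfill$\Box$

\medskip
For algebraically closed fields and $d=\deg(P(s))$, this gives an equivalent form of \cite[Theorem 3.1]{II}.

\begin{example}
Let $J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}$ and $P(s)=sI_5-\diag(J,J,0)$. Its nontrivial invariant factors are $\alpha_4=s^2+1$ and $\alpha_5=s(s^2+1)$. Take $d=1$, $x=0$, $z=2$, all $f_i=0$, and $\bv=(2,2)$ or $\bv=(3,1)$. Then $A=4$ and $B=(4,v_2,0)$.

Both completions exist over $\mathbb C$, and for both the construction of \cite{II} uses a linear factor of $s^2+1$. Over $\RR$ we find $R_1=\{0,2\}$ and $A_{\max}=4$ for $\bv=(2,2)$, whereas $R_1=\{0\}$ and $A_{\max}=3$ for $\bv=(3,1)$. So the first completion exists over $\RR$ and the second does not.
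\end{example}

\subsection{Prescription of singular structure or of row minimal indices}

The case $\Sigma=\emptyset$ of Theorem \ref{thmlocal} prescribes only the singular structure, and extends \cite[Theorem 3.12]{II} to all fields and degrees. The next result, with $\Sigma=\{t\}$ and $\Sigma=\emptyset$, does the same for \cite[Corollaries 3.6 and 3.14]{II}. The choice of $\bd^0$ in its proof is taken from there.

\begin{corollary}\label{corrow}{\rm (Prescription of local structure and row minimal indices)}
In Theorem \ref{thmlocal}, leave $\bd$ unprescribed. A row completion exists if and only if $\bar\eta\geq\eta$, the pair $(\bv,\bu)$ is admissible, and
\begin{gather*}
G_\Sigma(j)\leq\sum_{i=j+1}^x(c_i+d),\qquad0\leq j\leq x,\\
G_\Sigma(0)-L_\Sigma(0)+|\bv|-|\bu|-\sum_{i=1}^x(c_i+d)\leq A_{\max}(\psi,B).
\end{gather*}
\end{corollary}
{\bf Proof.}
Let $\bd^0=(c_{x+1},\dots,c_{n-r})$. The pairs $(\bc,\bd^0)$ and $((c_1,\dots,c_x),\emptyset)$ have the same function $N$, so Lemma \ref{lemcount} gives $\sigma_j(\bc,\bd^0)=\sum_{i=j+1}^xc_i$. The stated conditions are thus those of Theorem \ref{thmlocal} for $\bd^0$, and they are sufficient. They are necessary because $B$ does not depend on $\bd$ and every admissible pair $(\bc,\bd)$ satisfies
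$$\sigma_j(\bc,\bd)\leq\sum_{i=h_j+1}^{h_j+x-j}c_i\leq\sum_{i=j+1}^xc_i,\qquad 0\leq j\leq x.$$
\hfill$\Box$

\section{Completion by rows and columns}\label{secboth}

We now fix $\FF$ and $d\geq1$, and allow columns to be added as well.

\begin{problem}\label{probboth}
Let $P(s)$ and $Q(s)$ be polynomial matrices of degree $d$. Decide whether there are $W(s)$, $X(s)$ and $Y(s)$, of degree at most $d$, such that $\begin{bmatrix}P(s)&X(s)\\W(s)&Y(s)\end{bmatrix}$ has the eigenstructure of $Q(s)$.
\end{problem}

Such a completion is a row completion $R(s)$ of $P(s)$ followed by a column completion of $R(s)$. By Theorem \ref{thmknown}, the answer depends only on the eigenstructures of $P(s)$ and $Q(s)$. We take these as the input. All integers are written in unary, so that the sizes of the matrices are polynomially bounded by the length of the input.

\begin{theorem}\label{thmNP}{\rm (Completion by rows and columns)}
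For every field $\FF$ and every $d\geq1$, Problem \ref{probboth} restricted to matrices without finite eigenvalues is NP-complete.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For $d=1$, Problem \ref{probboth} is the general matrix pencil completion problem. It is NP-hard also when the pencils are given by their entries, since we can write down their Kronecker forms.
\item When $Q(s)$ has no finite eigenvalues, (\ref{IST}) shows that prescribing its infinite and singular structures prescribes its whole eigenstructure. So the two-sided analogue of the problem in Theorem \ref{thminf} is NP-hard.
\item Unless ${\rm NP}={\rm coNP}$, the completions cannot be characterized even by exponentially many inequalities, if these have labels of polynomial length and each can be recognized and evaluated in polynomial time. Indeed, a violated inequality would certify a negative answer.
\end{enumerate}
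\end{remark}

The proof encodes binary choices in the minimal indices of the intermediate matrix $R(s)$. The gain inequalities link the choices in its column indices with those in its row indices. The loss inequalities bound their accumulated costs.

\subsection{Two combinatorial lemmas}

\begin{problem}\label{probK}
The input, in unary, consists of integers $I,T\geq1$, capacities $C_1,\dots,C_T\geq0$ and, for $\iota=1,2$, weights $w^\iota_1,\dots,w^\iota_I\geq1$ and indices $0\leq k^\iota_1\leq\dots\leq k^\iota_T=I$. Decide whether there are $\xi^1,\xi^2\in\{0,1\}^I$ with $\xi^1_i+\xi^2_i\geq1$ for all $i$ and
$$X^1_\ell+X^2_\ell\leq C_\ell\quad(1\leq\ell\leq T),\qquad\text{where }X^\iota_\ell=\sum_{i\leq k^\iota_\ell}w^\iota_i\xi^\iota_i.$$
\end{problem}

\begin{lemma}\label{lemK}
Problem \ref{probK} is NP-hard.
\end{lemma}
{\bf Proof.}
As the weights are positive, it is enough to consider $\xi^1_i=\xi_i$ and $\xi^2_i=1-\xi_i$. We reduce from the NP-complete problem of deciding whether a graph has an independent set of size $\kappa$ \cite{GJ}. Let the graph have vertices $1,\dots,p$ and $q\geq1$ edges, and let $\kappa\leq p$.

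Put $I=pq$. For $i=(j-1)p+v$ with $1\leq v\leq p$, let $\varepsilon_i=1$ if $v$ lies on the $j$-th edge, and $\varepsilon_i=0$ otherwise. Consider the windows $U_l=\{l+1,\dots,l+p\}$, $0\leq l\leq I-p$. Let $o_i$ be the number of windows containing $i$, and put
$$\Omega=1+\sum_io_i,\qquad w^1_i=\Omega(3+\varepsilon_i),\qquad w^2_i=w^1_i+o_i.$$
Let $\theta_l=1$ if $p\mid l$, and $\theta_l=2$ otherwise. For $l=0,\dots,I-p$ we take a constraint with $(k^1,k^2)=(l+p,l)$ and capacity $\sum_{i\leq l}w^1_i+\Omega(3\kappa+\theta_l+1)-1$. Its left side is
$$\sum_{i\leq l}w_i^1+\sum_{i\leq l}o_i(1-\xi_i)+\Omega\sum_{i\in U_l}(3+\varepsilon_i)\xi_i.$$
The middle term lies in $[0,\Omega-1]$, so the constraint is equivalent to
\begin{equation}\label{window}
\sum_{i\in U_l}(3+\varepsilon_i)\xi_i\leq3\kappa+\theta_l.
\end{equation}
The last constraint has $(k^1,k^2)=(I,I)$ and capacity $\sum_iw^2_i-\kappa(I-p+1)\geq0$. It is equivalent to
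\begin{equation}\label{total}
\sum_l\sum_{i\in U_l}\xi_i\geq\kappa(I-p+1).
\end{equation}
All these numbers are polynomially bounded in $p$ and $q$.

By (\ref{window}) each window contains at most $\kappa$ ones, and by (\ref{total}) exactly $\kappa$. So a solution has period $p$ and describes a set of $\kappa$ vertices. This set is independent, by (\ref{window}) for $p\mid l$. Conversely, the periodic vector of an independent set of size $\kappa$ satisfies (\ref{window}) and (\ref{total}), since a window meets at most two of the windows $U_{jp}$.
\hfill$\Box$

\medskip
The second lemma is a special case of the integer decomposition property of sums of polymatroids \cite{Ed}. We give a direct proof.

\begin{lemma}\label{lemsplit}
Let $\delta_1,\dots,\delta_K$ and $\beta_\iota(0),\dots,\beta_\iota(y)$, $\iota=1,2$, be nonnegative integers with $\beta_1(y)=\beta_2(y)=0$ and
$$\sum_k(\delta_k-j-j')_+\leq\beta_1(j)+\beta_2(j'),\qquad0\leq j,j'\leq y.$$
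Then $\delta=\delta^1+\delta^2$ for nonnegative integer vectors with $\sum_k(\delta^\iota_k-j)_+\leq\beta_\iota(j)$ for all $\iota$ and $j$.
\end{lemma}
{\bf Proof.}
The function $F_\iota(k)=\min_j(\beta_\iota(j)+kj)$ is concave and nondecreasing, and $F_\iota(0)=0$. So the numbers $\zeta^\iota_k=F_\iota(k)-F_\iota(k-1)$, $1\leq k\leq K$, form a partition, and
$$\sum_k(\zeta^\iota_k-j)_+=\max_{0\leq k\leq K}(F_\iota(k)-kj)\leq\beta_\iota(j).$$
The sum of any $k$ entries of $\delta$ is at most $k(j+j')+\beta_1(j)+\beta_2(j')$ for all $j,j'$, hence at most $F_1(k)+F_2(k)$. Thus $\delta$ is weakly majorized by $\zeta^1+\zeta^2$.

It follows that $\delta$ is obtained from $\zeta^1+\zeta^2$ by three kinds of operations. First lower the last positive entry by one, repeatedly, until the sums agree. Then use permutations and transfers of one unit from an entry to a strictly smaller one \cite[Section 5.D]{MOA}. A permutation can be applied to both summands, and each of the other operations can be applied to one of them. None of the operations increases $\sum_k(\,\cdot\,-j)_+$.
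\hfill$\Box$

\subsection{Construction of the eigenstructures}

Fix an instance of Problem \ref{probK}. We call $\iota\in\{1,2\}$ the {\em side}: side 1 will give the column indices and side 2 the row indices. We also use two {\em types} $\chi\in\{G,L\}$. Put
$$H=C_T+1,\quad n_G=2I,\quad n_L=T,\quad z=2I+T,\quad d_G=d,\quad d_L=0.$$
Let $C^G_0=C^L_0=0$. For $\ell\geq1$ let $C^L_\ell=C_\ell$, and let $C^G_\ell$ be $-1$ for odd $\ell$ and $C_T$ for even $\ell$. Define the nonnegative integers
$$V^\chi_1(\ell)=2H\ell^2+C^\chi_\ell,\qquad V^\chi_2(\ell)=2H\ell^2,\qquad0\leq\ell\leq n_\chi.$$
They satisfy
\begin{equation}\label{quad}
V^\chi_1(\ell)+V^\chi_2(\ell')-H(\ell+\ell')^2=H(\ell-\ell')^2+C^\chi_\ell.
\end{equation}
Let $M=H+dz+\max_{\chi,\iota,\ell}V^\chi_\iota(\ell)$.

\medskip\noindent{\em Minimal indices.}
On each side $\iota$ we arrange the {\em letters} $(\chi,\ell)$, $1\leq\ell\leq n_\chi$, in a word. For $\ell=1,\dots,T$ in turn, write $(L,\ell)$ and then the blocks $(G,2i-1)(G,2i)$ with $k^\iota_{\ell-1}<i\leq k^\iota_\ell$, in increasing order. Here $k_0^\iota=0$.

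We give the letters increasing integer {\em positions}, starting at $M$. A {\em gap} is the set of integers strictly between two consecutive positions. The positions are determined by the following rule: the gap $\Gamma^\iota_i$ inside the $i$-th block has $w^\iota_i$ elements, and every other gap has $H$ elements.

Next we form partitions $\bg^\chi_\iota$ and $\bgg^\chi_\iota$. If the letter $(\chi,\ell)$ has position $p$, let $o=p-V^\chi_\iota(\ell)+V^\chi_\iota(\ell-1)\geq1$. This letter contributes $o+1$ parts equal to $p$ to $\bg^\chi_\iota$, and $o$ parts equal to $p+1$ to $\bgg^\chi_\iota$. Let $N^\chi_\iota$ and $S^\chi_\iota$ be the functions attached to $(\bg^\chi_\iota,\bgg^\chi_\iota)$. Suppose that $k\geq0$ is not the position of a letter of type $\chi$, and that exactly $\ell$ such letters lie before $k$. Since $(o+1)p-o(p+1)=p-o$, we have
\begin{equation}\label{NS}
N^\chi_\iota(k)=\ell,\qquad S^\chi_\iota(k)=V^\chi_\iota(\ell).
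\end{equation}
At the position of $(\chi,\ell)$ we have $N^\chi_\iota=\ell+o>\ell$. Define
$$\bc=\bg^G_1\cup\bgg^L_1,\quad\bd=\bg^L_1\cup\bgg^G_1,\quad\bu=\bg^G_2\cup\bgg^L_2,\quad\bv=\bg^L_2\cup\bgg^G_2.$$

\noindent{\em Infinite structures.}
Let $\delta_1,\dots,\delta_K$ be the following list of integers. For each type $\chi$ it has $H+d_\chi$ terms of absolute value $2n_\chi$, and $2H$ terms of each absolute value $1,\dots,2n_\chi-1$. The terms of type $G$ are positive and those of type $L$ are negative. Put
$$\lambda_k=2z(K+1-k),\qquad\mu_k=\lambda_k+\delta_k,\qquad1\leq k\leq K.$$
Append to both sequences the least number of ones for which $r=(|\lambda|+|\bc|+|\bu|)/d$ is an integer greater than $\lambda_1$. Since $-2T\leq\delta_k\leq4I$, every integer sequence lying termwise between $\lambda$ and $\mu$ is a partition. We regard $\lambda$ and $\mu$ as Weyr characteristics supported at $\infty$. Their gain and loss are given by
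\begin{equation}\label{GL}
\chi(2n_\chi-\ell)=H\ell^2+d_\chi\ell,\qquad0\leq\ell\leq2n_\chi,\quad\chi\in\{G,L\}.
\end{equation}
By (\ref{NS}), $|\bc|-|\bd|=|\bu|-|\bv|=8HI^2-2HT^2$. By (\ref{GL}), $|\mu|-|\lambda|=16HI^2+4Id-4HT^2$. Hence $|\mu|+|\bd|+|\bv|=(r+4I)d$. Also $\mu_1<r+4I$.

There are therefore matrices $P(s)$ and $Q(s)$ of degree $d$, without finite eigenvalues, with ranks $r$ and $r+4I$ and with invariants $(\lambda,\bc,\bu)$ and $(\mu,\bd,\bv)$. Counting minimal indices shows that $Q(s)$ has $z$ more rows and $z$ more columns than $P(s)$. All the integers and lengths above are polynomially bounded in the size of the instance, and they can be computed in polynomial time.

\medskip\noindent{\em Intermediate data.}
Let $(\nu,\bc',\bu')$ be a candidate for the invariants of $R(s)$, of rank $r+x_1$, and put $x_2=4I-x_1$. We apply Lemma \ref{lemweyr} to the step from $P$ to $R$ and to the step from $R^T$ to $Q^T$. Four pairs of partitions appear, one for each type and side:
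$$
\begin{array}{c|cc}
&\text{side 1}&\text{side 2}\\\hline
\text{type }G&(\bc,\bc')&(\bu',\bv)\\
\text{type }L&(\bd,\bc')&(\bu',\bu)
\end{array}
$$
Accordingly, we write $G_1,L_2$ for the gain and loss from $\lambda$ to $\nu$, and $G_2,L_1$ for those from $\nu$ to $\mu$. For the pair of type $\chi$ and side $\iota$, let $y^\chi_\iota$ be the difference of the lengths, and let $\hat\sigma^\chi_\iota(\ell)$ be its number $\sigma_{y^\chi_\iota-\ell}$. Conditions (\ref{CG}) and (\ref{CL}) for the two steps are
\begin{equation}\label{four}
\chi_\iota(y^\chi_\iota-\ell)\leq\hat\sigma^\chi_\iota(\ell)+d_\chi\ell,\qquad0\leq\ell\leq y^\chi_\iota.
\end{equation}
Define
$$\Delta_1=n_{\bgg^G_1\cup\bgg^L_1}-n_{\bc'},\qquad\Delta_2=n_{\bu'}-n_{\bg^G_2\cup\bg^L_2},\qquad D_\iota(k)=\sum_{0\leq i<k}\Delta_\iota(i).$$
The functions attached to the pair of type $\chi$ and side $\iota$ are then
\begin{equation}\label{tilde}
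\tilde N^\chi_\iota=N^\chi_\iota+\Delta_\iota,\qquad\tilde S^\chi_\iota(k)=S^\chi_\iota(k)+k\Delta_\iota(k)-D_\iota(k).
\end{equation}
For large $k$ we have $\Delta_\iota(k)=x_\iota-2I$.

\subsection{Proof of Theorem \ref{thmNP}}

The problem is in NP, with the eigenstructure of $R(s)$ as a certificate. If $\FF$ is finite, we write down its homogeneous invariant factors and apply Theorem \ref{thmknown} twice. If $\FF$ is infinite, each finite place $\pi$ occurring in $R(s)$ can be replaced by $\deg\pi$ new places of degree one with the same Weyr characteristic. This does not change the conditions of Lemma \ref{lemweyr}, and the certificate becomes a list of integers of polynomial size.

By Lemma \ref{lemK}, it remains to prove that the matrices constructed above admit a completion if and only if the instance of Problem \ref{probK} has a solution.

\medskip\noindent{\bf From a completion to a solution.}
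Let $(\nu,\bc',\bu')$ be the invariants of $R(s)$, which may have finite eigenvalues. The four pairs are admissible and satisfy (\ref{four}).

We first show that $\Delta_\iota\geq0$. The left side of (\ref{four}) is nonnegative, so item 2 of Lemma \ref{lemcount} gives
$$\tilde S^\chi_\iota(k)+d\tilde N^\chi_\iota(k)\geq0,\qquad k\geq0.$$
For $k<M$ we have $\Delta_\iota(k)=\tilde N^\chi_\iota(k)\geq0$. Suppose that $k\geq M$ is the least integer with $\Delta_\iota(k)<0$. Choose a type $\chi$ with no letter at position $k$ on this side. As $D_\iota(k)\geq0$, (\ref{NS}) and (\ref{tilde}) give
$$\tilde S^\chi_\iota(k)+d\tilde N^\chi_\iota(k)\leq S^\chi_\iota(k)+dN^\chi_\iota(k)-k<M-k\leq0,$$
a contradiction.

In particular $x_1,x_2\geq2I$, and hence $x_1=x_2=2I$. So $y^\chi_\iota=n_\chi$, and $D_\iota$ is nondecreasing and eventually equal to a constant $D_\iota(\infty)$.

Since $(a+b)_+\leq a_++b_+$, we have $\chi(j+j')\leq\chi_1(j)+\chi_2(j')$. By (\ref{GL}) and (\ref{four}),
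\begin{equation}\label{key}
H(\ell+\ell')^2\leq\hat\sigma^\chi_1(\ell)+\hat\sigma^\chi_2(\ell'),\qquad0\leq\ell,\ell'\leq n_\chi.
\end{equation}
Call $k$ a {\em test point} for $(\chi,\ell)$ on side $\iota$ if it is not the position of a letter, exactly $\ell$ letters of type $\chi$ lie before it, and $\Delta_\iota(k)=0$. At such a point $\min_{k'\geq k}\tilde N^\chi_\iota(k')=\ell$, because $\Delta_\iota\geq0$. Lemma \ref{lemcount} then gives $\hat\sigma^\chi_\iota(\ell)\leq V^\chi_\iota(\ell)-D_\iota(k)$. If $k$ and $k'$ are test points for $(\chi,\ell)$ on sides 1 and 2, it follows from (\ref{quad}) and (\ref{key}) that
\begin{equation}\label{test}
D_1(k)+D_2(k')\leq C^\chi_\ell.
\end{equation}

All large integers are test points for $(L,T)$. Thus $D_1(\infty)+D_2(\infty)\leq C_T<H$, and every gap with $H$ elements on side $\iota$ contains a zero of $\Delta_\iota$.

Let $\xi^\iota_i=1$ if $\Delta_\iota\geq1$ on the whole of $\Gamma^\iota_i$, and $\xi^\iota_i=0$ otherwise. If $\xi^1_i=\xi^2_i=0$, both sides have a test point for $(G,2i-1)$. This contradicts (\ref{test}), since $C^G_{2i-1}=-1$. Hence $\xi^1_i+\xi^2_i\geq1$.

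For $1\leq\ell<T$, the gap just before $(L,\ell+1)$ has $H$ elements, so it contains a test point $k$ for $(L,\ell)$. This point lies after the gaps $\Gamma^\iota_i$ with $i\leq k^\iota_\ell$, and therefore $D_\iota(k)\geq X^\iota_\ell$. For $\ell=T$ any large $k$ has these properties. By (\ref{test}), $X^1_\ell+X^2_\ell\leq C_\ell$ for all $\ell$, as required.

\medskip\noindent{\bf From a solution to a completion.}
Let $\xi^1,\xi^2$ be a solution, and put $E=C_T-X^1_T-X^2_T\geq0$. Start with $\bc'=\bgg^G_1\cup\bgg^L_1$ and $\bu'=\bg^G_2\cup\bg^L_2$. Writing $p<p'$ for the two positions of the $i$-th block on the relevant side, make the following changes.
\begin{itemize}
\item If $\xi^1_i=1$, replace one part $p+1$ of $\bc'$ by $p'$.
\item If $\xi^2_i=1$, replace one part $p'$ of $\bu'$ by $p+1$.
\item Add $E$ to one of the parts of $\bc'$ contributed by the last letter of side 1.
\end{itemize}
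Then $\Delta_\iota$ equals $1$ on the gaps $\Gamma^\iota_i$ with $\xi^\iota_i=1$ and, for $\iota=1$, on the $E$ integers following the last position. It vanishes elsewhere. So the four pairs are admissible, $y^\chi_\iota=n_\chi$, and
\begin{equation}\label{Dtotal}
D_1(\infty)+D_2(\infty)=C_T=H-1.
\end{equation}

We compute $\hat\sigma^\chi_\iota(\ell)$ from item 1 of Lemma \ref{lemcount}, using (\ref{NS}) and (\ref{tilde}). There are three cases.
\begin{itemize}
\item If $\ell=n_\chi$, then $\hat\sigma^\chi_\iota(\ell)=V^\chi_\iota(\ell)-D_\iota(\infty)$.
\item Let $\chi=G$, $\ell=2i-1$ and $\xi^\iota_i=1$, and let $p$ be the position of $(G,\ell)$. Then $\tilde N^G_\iota(p-1)=\ell-1$, and $\tilde N^G_\iota>\ell$ from $p$ on. Hence
\begin{equation}\label{bonus}
\hat\sigma^G_\iota(\ell)=p+V^G_\iota(\ell-1)-D_\iota(p-1)\geq V^G_\iota(\ell)+H-D_\iota(\infty).
\end{equation}
\item Otherwise, let $p$ be the position of $(\chi,\ell+1)$. Then $\Delta_\iota(p-1)=0$, $\tilde N^\chi_\iota(p-1)=\ell$, and $\tilde N^\chi_\iota>\ell$ from $p$ on. Hence $\hat\sigma^\chi_\iota(\ell)=V^\chi_\iota(\ell)-D_\iota(p-1)$. Here $D_\iota(p-1)=0$ if $\ell=0$, and $D_\iota(p-1)=X^\iota_\ell$ if $\chi=L$ and $\ell\geq1$.
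\end{itemize}
In all cases $\hat\sigma^\chi_\iota(\ell)\geq V^\chi_\iota(\ell)-D_\iota(\infty)$. This is positive for $\ell\geq1$, and $\hat\sigma^\chi_\iota(0)=0$.

Now we check (\ref{key}), using (\ref{quad}) and (\ref{Dtotal}). It holds for $\ell\neq\ell'$, and for $\chi=G$ with $\ell=\ell'>0$ even, because the right side of (\ref{quad}) is then at least $H-1$. For $\chi=G$ and $\ell=\ell'=2i-1$ it holds because (\ref{bonus}) applies on at least one side. For $\chi=L$ and $0<\ell=\ell'<T$ it is the constraint $X^1_\ell+X^2_\ell\leq C_\ell$. Finally, it holds with equality for $\ell=\ell'=0$ and for $\ell=\ell'=n_\chi$.

By (\ref{GL}) and (\ref{key}), Lemma \ref{lemsplit} applies to the numbers $|\delta_k|$ of each type $\chi$, with $y=n_\chi$ and
$$\beta_\iota(j)=\hat\sigma^\chi_\iota(n_\chi-j)+d_\chi(n_\chi-j).$$
We obtain $|\delta_k|=\delta^1_k+\delta^2_k$. Define $\nu_k=\lambda_k+\delta^1_k$ if $\delta_k>0$, $\nu_k=\lambda_k-\delta^2_k$ if $\delta_k<0$, and $\nu_k=\lambda_k$ for $k>K$. This sequence lies between $\lambda$ and $\mu$, so it is a partition. We take it as a Weyr characteristic supported at $\infty$. It satisfies (\ref{four}) by construction. In particular $G_1(2I)=0$, so $\nu_1<r+2I$.

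Since (\ref{key}) is an equality for $\ell=\ell'=n_\chi$, we have $\chi_1(0)+\chi_2(0)=\chi(0)=\beta_1(0)+\beta_2(0)$. So all four inequalities (\ref{four}) are equalities for $\ell=n_\chi$. Hence
$$G_1(0)-L_2(0)=\sigma_0(\bc,\bc')+2Id-\sigma_0(\bu',\bu),$$
which is (\ref{IS}) for the first step. It holds for the second step because $Q(s)$ satisfies the index sum formula. All the minimal indices are positive, so $\bar\eta\geq\eta$ in both steps.

By Lemma \ref{lemweyr} with $x=2I$, we can add $z$ rows to $P(s)$ to obtain a matrix $R(s)$ with invariants $(\nu,\bc',\bu')$. By the same lemma applied to $R(s)^T$, we can then add $z$ columns to obtain the eigenstructure of $Q(s)$.
\hfill$\Box$

\section{Conclusions}

The four row completion problems solved in \cite{II} over algebraically closed fields have been solved here over every field and for every degree of the completion (Theorems \ref{thminf} and \ref{thmlocal}, and Corollary \ref{corrow}). The answer depends on the field only through the degrees of the divisors of the invariant factors. Over $\RR$ this dependence reduces to a parity correction (Corollary \ref{correal}).

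For completions by rows and columns the problem is NP-complete already without finite eigenvalues, whatever the field (Theorem \ref{thmNP}). Unless ${\rm P}={\rm NP}$, efficiently checkable solutions of the challenge of \cite{LMZZ} can therefore exist only under additional hypotheses.

\begin{thebibliography}{99}
\bibitem{I} A. Amparan, I. Baraga\~na, S. Marcaida, A. Roca, Row or column completion of polynomial matrices of given degree, {\em SIAM J. Matrix Anal. Appl.} 45 (2024), 478--503.
\bibitem{II} A. Amparan, I. Baraga\~na, S. Marcaida, A. Roca, Row or column completion of polynomial matrices of given degree II, {\em Linear Algebra Appl.} 708 (2025), 252--279. Numbering as in arXiv:2311.08408.
\bibitem{III} A. Amparan, I. Baraga\~na, S. Marcaida, A. Roca, Row completion of polynomial and rational matrices, {\em Linear Algebra Appl.} 720 (2025), 109--138. Numbering as in arXiv:2504.10303.
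\bibitem{BaRo} I. Baraga\~na, A. Roca, On the change of the Weyr characteristics of matrix pencils after rank-one perturbations, {\em SIAM J. Matrix Anal. Appl.} 43 (2022).
\bibitem{DDM} F. De Ter\'an, F. M. Dopico, D. S. Mackey, Spectral equivalence of matrix polynomials and the Index Sum Theorem, {\em Linear Algebra Appl.} 459 (2014), 264--333.
\bibitem{Do08} M. Dodig, Matrix pencils completion problems, {\em Linear Algebra Appl.} 428 (2008), 259--304.
\bibitem{Do13} M. Dodig, Completion up to a matrix pencil with column minimal indices as the only nontrivial Kronecker invariants, {\em Linear Algebra Appl.} 438 (2013), 3155--3173.
\bibitem{DoStEJC} M. Dodig, M. Sto\v si\'c, On convexity of polynomial paths and generalized majorizations, {\em Electron. J. Combin.} 17 (2010), R61.
\bibitem{DoSt10} M. Dodig, M. Sto\v si\'c, Combinatorics of column minimal indices and matrix pencil completion problems, {\em SIAM J. Matrix Anal. Appl.} 31 (2010).
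\bibitem{DoSt19} M. Dodig, M. Sto\v si\'c, The general matrix pencil completion problem: a minimal case, {\em SIAM J. Matrix Anal. Appl.} 40 (2019), 347--369.
\bibitem{DoSt20} M. Dodig, M. Sto\v si\'c, GMPCP for one row and one column completion, {\em Electron. J. Linear Algebra} 36 (2020), 473--483.
\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in {\em Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.
\bibitem{GJ} M. R. Garey, D. S. Johnson, {\em Computers and Intractability}, Freeman, 1979.
\bibitem{Han} Y. Han, Subrepresentations of Kronecker representations, {\em Linear Algebra Appl.} 402 (2005), 150--164.
\bibitem{LMZZ} J. J. Loiseau, S. Mondi\'e, I. Zaballa, P. Zagalak, Assigning the Kronecker invariants of a matrix pencil by row or column completions, {\em Linear Algebra Appl.} 278 (1998), 327--336.
\bibitem{MOA} A. W. Marshall, I. Olkin, B. C. Arnold, {\em Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.
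\bibitem{Sa79} E. Marques de S\'a, Imbedding conditions for $\lambda$-matrices, {\em Linear Algebra Appl.} 24 (1979), 33--50.
\bibitem{SzSz} C. Sz\'ant\'o, I. Sz\"oll\H{o}si, Preinjective subfactors of preinjective Kronecker modules, arXiv:1309.4710.
\bibitem{Th79} R. C. Thompson, Interlacing inequalities for invariant factors, {\em Linear Algebra Appl.} 24 (1979), 1--31.
\end{thebibliography}
\end{document}
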